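\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumerate}
\usepackage{float}
\usepackage[hidelinks]{hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}[1]{\mathbb{P}\left( #1 \right)}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{A sharp Gaussian tail bound for marginals of $\ell_q$ balls and Orlicz measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
He, Tkocz and Wyczesany found the best constant $C_*=1.345..$ with which the tails of sums of independent uniform random variables are dominated by the Gaussian tail of the same variance. We show that their bound needs neither uniformity nor independence. It holds, with the same sharp constant, for all marginals of $\ell_q^n$ balls, $q\ge2$, and of all $2$-convex Orlicz measures. More generally, it holds for every symmetric log-concave random variable which dominates its zero-bias transform in the convex order.
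\end{abstract}

\maketitle

\section{Introduction}

The central limit theorem suggests that the tail of a weighted sum of well-concentrated random variables should be no heavier than the Gaussian tail of the same variance. Exponential moments confirm this only up to a factor growing linearly with the level. For random signs, Pinelis \cite{P} replaced this factor by a universal constant, and Bentkus and Dzindzalieta \cite{BDz} determined its best value, about $3.18$. The analogous problem for uniform random variables was solved by He, Tkocz and Wyczesany \cite{HTW}. Let $G$ be a standard Gaussian random variable and
\[
C_* = \sup_{0<t<1}\frac{1-t}{\p{|G|>t\sqrt3}} = 1.345118..\,.
\]
They proved that if $X$ is uniform on the cube $[-1,1]^n$, then every linear combination $S=\sum a_jX_j$ of variance $\sigma^2>0$ satisfies
\begin{equation}\label{eq:main}
\p{|S|>\sigma t}\le C_*\,\p{|G|>t},\qquad t>0.
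\end{equation}
Equality is attained for $S=X_1$ at one value of $t$.

The cube is the endpoint of the family of the unit balls $B_q^n$ of $\ell_q^n$. For $q\ge2$, the marginals of $B_q^n$ are sub-Gaussian, by the work of Barthe, Gu\'edon, Mendelson and Naor \cite{BGMN}, and Eskenazis, Nayar and Tkocz \cite{ENT} proved that their moments of order at least $2$ do not exceed those of the Gaussian of the same variance. This still leaves the linear factor in the tail bound. The proof in \cite{HTW} does not apply either: it is an induction in the spirit of \cite{BGH}, which uses independence and a computation specific to the uniform density.

We establish \eqref{eq:main} for these balls and for a much larger class of measures. By a \emph{Young function} we mean a convex, lower semicontinuous function $V\colon[0,\infty)\to[0,\infty]$ with $V(0)=0$, which is neither identically $0$ nor identically $\infty$ on $(0,\infty)$. We put $V(\infty)=\infty$.

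\begin{theorem}\label{thm:main}
Let $V_0,V_1,\dots,V_n$ be Young functions and let $X$ be a random vector in $\R^n$ with density proportional to
\begin{equation}\label{eq:density}
\exp\Big(-V_0\big(V_1(x_1^2)+\dots+V_n(x_n^2)\big)\Big).
\end{equation}
Let $a_1,\dots,a_n$ be real numbers, not all zero, $S=\sum_{j=1}^n a_jX_j$ and $\sigma^2=\E S^2$. Then \eqref{eq:main} holds. Moreover, for a universal constant $K$,
\begin{equation}\label{eq:asym}
\p{|S|>\sigma t}\le \Big(1+K\frac{\log^2t}{t^2}\Big)\p{|G|>t},\qquad t\ge2.
\end{equation}
\end{theorem}

The choice $V_0(u)=u$ gives sums of independent, not necessarily identically distributed, random variables with densities proportional to $e^{-V_j(x^2)}$. These include uniforms, truncated Gaussians and the laws $c_qe^{-|x|^q}\dd x$, $q\ge2$. In particular, Theorem \ref{thm:main} contains the main theorem of \cite{HTW}, and $C_*$ is best possible. If $V_0$ is $0$ on $[0,1]$ and $\infty$ elsewhere, we get the uniform measure on the generalised Orlicz ball $\{\sum V_j(x_j^2)\le1\}$, for instance on $B_q^n$, $q\ge2$. For $q<2$ no dimension-free constant exists (Remark \ref{rem:q}). The factor in \eqref{eq:asym} cannot be replaced by $1$ for any $t$ (Remark \ref{rem:one}).

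Theorem \ref{thm:main} is a consequence of the following one-dimensional criterion.

\begin{theorem}\label{thm:1d}
Let $S$ be a symmetric random variable with a log-concave density and variance $\sigma^2$. If
\begin{equation}\label{eq:Z}
\E\big[|S|(|S|-u)_+^2\big]\le 2\sigma^2\,\E(|S|-u)_+\qquad\text{for all } u\ge0,
\end{equation}
then \eqref{eq:main} and \eqref{eq:asym} hold.
\end{theorem}

Gaussians give equality in \eqref{eq:Z}. The zero-bias transform $S^*$ of Goldstein and Reinert \cite{GR} is defined by $\E Sg(S)=\sigma^2\E g'(S^*)$, and \eqref{eq:Z} says precisely that $S^*$ is dominated by $S$ in the convex order. Comparisons between $S$ and $S^*$ have been used before to obtain concentration bounds of exponential type, see \cite{AJ,GI}. The assumptions of Theorem \ref{thm:1d} are preserved by independent sums (Remark \ref{rem:sums}).

\section{Proofs}

\subsection{Overview}
We first derive \eqref{eq:Z} for the measures \eqref{eq:density} from a negative association theorem of Wojtaszczyk. In the proof of Theorem \ref{thm:1d}, the range $t\le\sqrt3$ needs only log-concavity, and we take it from \cite{BK,HTW}. For $t>\sqrt3$ we use no induction. We read \eqref{eq:Z} as a second order differential inequality and examine a point where the two sides of \eqref{eq:main} would touch. There we compare the density with truncated exponentials, an idea we borrow from Barthe and Koldobsky \cite{BK}. The auxiliary lemmas are proved in Section \ref{sec:lemmas}.

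\subsection{Orlicz measures}
We use the following result, \cite[Theorem 3.5]{W}. For uniform measures on Orlicz balls it is due to Pilipczuk and Wojtaszczyk \cite{PW}.

\begin{theorem}[Wojtaszczyk]\label{thm:W}
Let $f_1,\dots,f_n$ be Young functions and let $m\colon[0,\infty)\to[0,\infty)$ be log-concave and nonincreasing, with the convention $m(\infty)=0$. If $X$ has density $m(\sum f_j(|x_j|))$, then $|X_1|,\dots,|X_n|$ are negatively associated. That is, any two bounded, coordinatewise nondecreasing functions of disjoint sets of these variables have nonpositive covariance.
\end{theorem}

\begin{lemma}\label{lm:orlicz}
Let $X$ be as in Theorem \ref{thm:main}, fix $j$ and let $Y=|X_j|$.
\begin{enumerate}[(i)]
\item If $F\ge0$ is coordinatewise nondecreasing, then $\E\big[F((|X_i|)_{i\ne j})\mid Y=y\big]$ is nonincreasing in $y$.
\item For every interval $J\subset[0,\infty)$, we have $\E[Y(Y-\inf J)\1_{Y\in J}]\le \E Y^2\cdot\p{Y\in J}$.
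\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}, assuming Theorem \ref{thm:1d}]
The density \eqref{eq:density} is log-concave and even in each variable. Thus $S$ is symmetric and log-concave, $\sigma^2=\sum a_j^2\E X_j^2$, and we may assume that $a_j\ge0$. Fix $u\ge0$ and let $\varphi(x)=(|x|-u)_+$, $g(x)=\int_0^x\varphi$. Then \eqref{eq:Z} reads $\E Sg(S)\le\sigma^2\E\varphi(S)$, so it suffices to show that for each $j$,
\begin{equation}\label{eq:coord}
\E X_jg(S)\le a_j\,\E X_j^2\cdot\E\varphi(S).
\end{equation}
Let $Y=|X_j|$, $S'=S-a_jX_j$ and
\[
H(x,y)=\E\big[\varphi(S'+a_jx)\mid Y=y\big].
\]
The signs of the coordinates of $X$ are independent, symmetric and independent of the absolute values. Hence
\[
\E X_jg(S)=a_j\E\Big[Y\int_0^YH(x,Y)\dd x\Big],\qquad \E\varphi(S)=\E H(Y,Y).
\]
After averaging over the signs, $\varphi(S'+a_jx)$ becomes an even convex function of $x$ and of each $X_i$, $i\ne j$. It is therefore nondecreasing in their absolute values. By Lemma \ref{lm:orlicz}(i), $H$ is nondecreasing in $x\ge0$ and nonincreasing in $y$. In particular,
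\[
H(x,y)\le H(v,v),\qquad 0\le x\le v\le y.
\]
Fix $\lambda\ge0$. If $x<y$ and $H(x,y)>\lambda$, then $x$ and $y$ lie in the same connected component of the set $\{v:H(v,v)>\lambda\}$. Summing over the countably many nondegenerate components $J$ and using Lemma \ref{lm:orlicz}(ii), we get
\[
\E\Big[Y\int_0^Y\1_{H(x,Y)>\lambda}\dd x\Big]\le\sum_J\E[Y(Y-\inf J)\1_{Y\in J}]\le\E Y^2\cdot\p{H(Y,Y)>\lambda}.
\]
Integration in $\lambda$ gives \eqref{eq:coord}.
\end{proof}

\subsection{Approach for small $t$}
Let $\phi$ be the density of $G$ and $N(t)=\p{|G|>t}$. The next lemma is, after rescaling, the combination of Lemmas 3 and 4 of \cite{HTW} with Proposition 6 of \cite{BK}. The endpoint $t=\sqrt3$ follows by continuity.

\begin{lemma}[Barthe--Koldobsky, He--Tkocz--Wyczesany]\label{lm:small}
If $S$ is symmetric and log-concave with $\E S^2=1$, then $\p{|S|>t}\le C_*N(t)$ for $0<t\le\sqrt3$.
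\end{lemma}

\subsection{Approach for large $t$}
Let $Y\ge0$ have a nonincreasing log-concave density $f$ on $[0,\infty)$. For $u\ge0$ and $j\ge1$, set
\[
T(u)=\p{Y>u},\qquad T_j(u)=\frac{\E(Y-u)_+^j}{j!},\qquad N_j(u)=\frac{\E(|G|-u)_+^j}{j!}.
\]
If $S$ satisfies \eqref{eq:Z} with $\sigma=1$ and $Y=\lambda|S|$, $0<\lambda\le1$, then
\begin{equation}\label{eq:ode}
\E Y^2\le1,\qquad uT_2(u)+3T_3(u)\le T_1(u),\quad u\ge0.
\end{equation}

\begin{lemma}\label{lm:ode}
Suppose that \eqref{eq:ode} holds. Then for all $u\ge0$ and $b\ge\frac32$,
\[
T_3(u)\le N_3(u),\qquad T_2(u)+bT_3(u)\le N_2(u)+bN_3(u),\qquad u^3T_2(u)\le2\phi(u).
\]
\end{lemma}

To pass from these integrated tails to $T$, fix $t>0$ with $T(t)>0$, let $\eta=f(t)/T(t)$ and rescale:
\begin{equation}\label{eq:theta}
\theta(y)=\frac{T(t-y/\eta)}{T(t)},\qquad y\le\eta t.
\end{equation}
With the notation $I_j\theta(c)=\int_{-\infty}^c\frac{(c-y)^{j-1}}{(j-1)!}\theta(y)\dd y$, we have
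\begin{equation}\label{eq:scale}
T_j(t-c/\eta)=T(t)\,\eta^{-j}I_j\theta(c),\qquad c\le\eta t.
\end{equation}
The corresponding profiles of truncated exponential densities are
\[
\theta_k(y)=\Big(1+\int_0^ye^{kv}\dd v\Big)_+,\qquad 0\le k\le1.
\]
They increase with $k$, from $\theta_0(y)=(1+y)_+$ to $\theta_1(y)=e^y$. For $0<k<1$ and $c\ge0$,
\begin{equation}\label{eq:explicit}
I_j\theta_k(c)=\frac{1-k}{k^{j+1}}R_{j+1}(z),\qquad z=kc-\log(1-k),\qquad R_m(z)=\sum_{i\ge m}\frac{z^i}{i!}.
\end{equation}

\begin{lemma}\label{lm:shape}
Let $\theta$ be given by \eqref{eq:theta} and let $0<c\le\eta t$.
\begin{enumerate}[(i)]
\item If $k\in[0,1]$ and $\theta(c)>\theta_k(c)$, then $\theta\ge\theta_k$ on $(-\infty,c]$.
\item There is $k\in[0,1]$ such that $I_1\theta(c)=I_1\theta_k(c)$ and $I_j\theta(c')\ge I_j\theta_k(c')$ for all $j\ge1$ and $c'\le c$.
\end{enumerate}
\end{lemma}

The last lemma concerns explicit functions only. Let
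\[
h=h(t)=\frac{2\phi(t)}{N(t)},\qquad \gamma_t(y)=\frac{N(t-y/h)}{N(t)},
\]
\[
\Lambda_t(k)=\Big(\frac th-\frac4{h^2}\Big)I_2\theta_k(4)+\frac3{h^2}I_3\theta_k(4)-I_1\theta_k(4),
\]
and
\[
(t_0,\dots,t_4)=(\sqrt3,\ 2,\ 2.5,\ 3.5,\ \infty),\qquad (k_0,\dots,k_3)=(0.365,\ 0.47,\ 0.6,\ 0.75).
\]
The function $h$ is increasing. We have $th>3.7$ for $t\ge t_0$ and $th>4$ for $t\ge t_1$.

\begin{lemma}\label{lm:num}
\begin{enumerate}[(i)]
\item For $t\ge t_0$, we have $C_*N(t)\,\theta_{k_0}(th)<1$.
\item For $i\in\{1,2,3\}$, $t\ge t_i$ and $k_0\le k\le k_i$, we have $\Lambda_t(k)>0$.
\item For $i\in\{0,1,2,3\}$ and $t_i\le t<t_{i+1}$, there is $\beta\ge\frac{3}{2h}$ such that
\[
I_2\gamma_t(3)+\beta I_3\gamma_t(3)<1.34\,\big(I_2\theta_{k_i}(3)+\beta I_3\theta_{k_i}(3)\big).
\]
\end{enumerate}
\end{lemma}

\subsection{Proof of Theorem \ref{thm:1d}: the sharp constant}
We may assume that $\sigma=1$. Suppose that \eqref{eq:main} fails.

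\emph{Step 1: a touching point.} For $x>0$ with $\p{|S|>x}>0$, define $q(x)>0$ by $\p{|S|>x}=C_*N(q(x))$. By assumption, $\lambda=\inf q(x)/x<1$. The ratio $q(x)/x$ is continuous. It tends to $\infty$ as $x\to0$, and also at the right endpoint of the support if that is finite. If the support is unbounded, Lemma \ref{lm:ode} gives $\p{|S|>x}\le6N_3(x-1)$ for $x\ge1$, so $\liminf_{x\to\infty}q(x)/x\ge1$. Thus the infimum is attained and $\lambda>0$.

Let $Y=\lambda|S|$. It satisfies \eqref{eq:ode}, and its tail satisfies $T\le C_*N$ with equality at some $t>0$. Consequently,
\[
T(t)=C_*N(t),\qquad \eta=f(t)/T(t)=h(t)=h.
\]
Since $\p{|S|>t}>\p{|S|>t/\lambda}=C_*N(t)$, Lemma \ref{lm:small} shows that $t>\sqrt3$. Choose $i$ with $t_i\le t<t_{i+1}$ and let $\theta$ be given by \eqref{eq:theta}.

\emph{Step 2: a lower bound on the profile.} We claim that
\begin{equation}\label{eq:claim}
I_j\theta(3)\ge I_j\theta_{k_i}(3),\qquad j=2,3.
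\end{equation}
By Lemma \ref{lm:num}(i), $\theta(th)=1/T(t)>\theta_{k_0}(th)$. Lemma \ref{lm:shape}(i) then gives $\theta\ge\theta_{k_0}$ on $(-\infty,th]$, which settles the case $i=0$.

If $i\ge1$, take $k$ from Lemma \ref{lm:shape}(ii) with $c=4$. We have $I_1\theta_k(4)=I_1\theta(4)\ge I_1\theta_{k_0}(4)$, and $I_1\theta_k(4)$ is strictly increasing in $k$, so $k\ge k_0$. By \eqref{eq:scale} and \eqref{eq:ode} at $u=t-4/h$,
\[
\Lambda_t(k)\le\Big(\frac th-\frac4{h^2}\Big)I_2\theta(4)+\frac3{h^2}I_3\theta(4)-I_1\theta(4)\le0.
\]
Lemma \ref{lm:num}(ii) forces $k>k_i$, and \eqref{eq:claim} follows from Lemma \ref{lm:shape}(ii) with $c'=3$.

\emph{Step 3: a contradiction.} Take $\beta$ from Lemma \ref{lm:num}(iii) and apply Lemma \ref{lm:ode} with $u=t-3/h$ and $b=\beta h$. By \eqref{eq:scale} and its analogue for $|G|$, the second inequality of that lemma reads
\[
C_*\big(I_2\theta(3)+\beta I_3\theta(3)\big)\le I_2\gamma_t(3)+\beta I_3\gamma_t(3).
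\]
Together with \eqref{eq:claim} and Lemma \ref{lm:num}(iii), this gives $C_*<1.34$, which is false. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:1d}: the asymptotic bound}
Let $\sigma=1$ and $Y=|S|$. In view of \eqref{eq:main}, we may assume that $t$ exceeds a large universal constant, and also that $T(t)>0$. Put $\delta=4t^{-1}\log t$ and $w=t-\delta$. Take $k$ from Lemma \ref{lm:shape}(ii) with $c=\eta\delta$. By \eqref{eq:ode} at $u=w$ and \eqref{eq:scale},
\begin{equation}\label{eq:two}
wI_2\theta_k(c)\le\eta I_1\theta_k(c),\qquad T(t)\,\eta^{-2}I_2\theta_k(c)\le T_2(w).
\end{equation}
If $k=0$, the first inequality says that $w(c+1)\le3\eta$, so $w\delta\le3$, which is false. Thus $\alpha=k\eta>0$. Let $z\ge\alpha\delta$ be as in \eqref{eq:explicit}. (If $k=1$, take $z=\infty$ and read the expressions in $z$ below as limits.) The first inequality in \eqref{eq:two} gives
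\[
\alpha\ge w\frac{R_3(z)}{R_2(z)}\ge w\frac{z}{z+3}\ge w\frac{\alpha\delta}{\alpha\delta+3}.
\]
Hence $z\ge\alpha\delta\ge w\delta-3\ge4\log t-4$. It follows that $R_3(z)/R_2(z)\ge e^{-z}R_3(z)\ge1-t^{-3}$, and therefore $\alpha\ge w(1-t^{-3})$. Next,
\[
\eta^{-2}I_2\theta_k(c)=\frac{e^{\alpha\delta}}{k\alpha^2}\,e^{-z}R_3(z)\ge(1-t^{-3})\frac{e^{\alpha\delta}}{\alpha^2},
\]
and the right hand side is increasing in $\alpha$ for $\alpha\delta\ge2$. The second inequality in \eqref{eq:two} and Lemma \ref{lm:ode} now yield
\[
T(t)\le\big(1+O(t^{-2})\big)w^2e^{-w\delta}\,\frac{2\phi(w)}{w^3}=\big(1+O(t^{-2})\big)\frac tw\,e^{\delta^2/2}\,\frac{2\phi(t)}{t},
\]
with universal implicit constants. Since $N(t)\ge(1-t^{-2})2\phi(t)/t$, we obtain \eqref{eq:asym}. \hfill$\square$

\section{Proofs of the auxiliary lemmas}\label{sec:lemmas}

\subsection{Proof of Lemma \ref{lm:orlicz}}
Let $m=e^{-V_0}$ and $f_i(x)=V_i(x^2)$, so that the $f_i$ are Young functions. For $x=(x_i)_{i\ne j}$, write $\Sigma(x)=\sum_{i\ne j}f_i(|x_i|)$.

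(i) By truncation, we may assume that $F$ is bounded. For $z\ge0$, set
\[
A(z)=\int F\big((|x_i|)_{i\ne j}\big)\,m(z+\Sigma(x))\dd x,\qquad B(z)=\int m(z+\Sigma(x))\dd x.
\]
The conditional expectation in question equals $(A/B)(f_j(y))$, so we need $A/B$ to be nonincreasing on $\{B>0\}$.

Let $0\le z<z'<z''$ with $B(z'')>0$. Consider the density proportional to $m(z+f_0(|v|)+\Sigma(x))$, where $f_0(v)=v$ on $[0,z''-z]$ and $f_0=\infty$ elsewhere. Theorem \ref{thm:W}, applied to the functions $F$ and $\1_{|v|>z'-z}$, gives
\[
\frac{\int_{z'}^{z''}A}{\int_{z'}^{z''}B}\le\frac{\int_z^{z'}A}{\int_z^{z'}B}.
\]
Using this twice, we get the same comparison for any two disjoint intervals in $\{B>0\}$. The function $m$ is left-continuous and has at most one discontinuity, at a point $z_0>0$. Moreover, $\{\Sigma=z_0\}$ is a null set, because $\Sigma$ is convex with minimum $0$. Thus $A$ and $B$ are left-continuous, and continuous at $0$. Shrinking the two intervals to points finishes the argument.

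(ii) The density $p$ of $Y$ is proportional to $B(V_j(y^2))$, with $B=m$ if $n=1$. The function $B$ is nonincreasing, and it is log-concave by Pr\'ekopa's theorem. Hence $v\mapsto p(\sqrt v)$ is log-concave, and
\[
\tau(y)=\frac1{p(y)}\int_y^\infty xp(x)\dd x=\frac12\int_0^\infty\frac{p(\sqrt{y^2+v})}{p(y)}\dd v
\]
is nonincreasing on $\{p>0\}$. Fubini's theorem gives $\E Y(Y-a)_+=\E\tau(Y)\1_{Y>a}$ for $a\ge0$, and in particular $\E\tau(Y)=\E Y^2$. Therefore $\E[Y(Y-a)\mid Y>a]\le\E Y^2$ whenever $\p{Y>a}>0$. Take $a=\inf J$. Since $y(y-a)$ is increasing for $y\ge a$, conditioning on $Y\in J$ instead of $Y>a$ can only decrease this expectation. \hfill$\square$

\subsection{Proof of Lemma \ref{lm:ode}}
Gaussian integration by parts gives $uN_2+3N_3=N_1$. Since $T_3'=-T_2$ and $T_3''=T_1$, the function $D=N_3-T_3$ satisfies
\[
D''+uD'-3D\le0,\qquad D'(0)=\tfrac12(\E Y^2-1)\le0,\qquad D(\infty)=0.
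\]
At a negative minimum of $D$ on $[0,\infty)$ we would have $D'=0$ and $D''\ge0$, also if it were attained at $0$. This is impossible, so $D\ge0$.

For the second bound, it now suffices to show that $Q=\frac32D-D'$ is nonnegative. Let $P=3uD-D'$. Then $P(0)\ge0$ and
\[
P'\ge4uD'=-4uP+12u^2D\ge-4uP,
\]
so $P\ge0$. Hence $Q\ge P\ge0$ on $[0,\frac12]$. For $u\ge\frac12$,
\[
Q'\ge\big(u+\tfrac32\big)D'-3D=-\big(u+\tfrac32\big)Q+\tfrac32\big(u-\tfrac12\big)D\ge-\big(u+\tfrac32\big)Q,
\]
so $Q$ stays nonnegative.

Finally, $W=(u^3+3u)T_2+3(u^2+1)T_3$ satisfies
\[
W'+uW=-(u^3+3u)(T_1-uT_2-3T_3)\le0
\]
and $W(0)=3T_3(0)\le3N_3(0)=2\phi(0)$. Thus $W\le2\phi$. \hfill$\square$

\subsection{Proof of Lemma \ref{lm:shape}}
Fix $k\in[0,1]$. We first show that
\begin{equation}\label{eq:sign}
\theta(y_1)<\theta_k(y_1)\quad\Longrightarrow\quad\theta\le\theta_k\ \text{ on }[y_1,\eta t].
\end{equation}
Let $\Delta(y)=\theta(y)-1-\int_0^ye^{kv}\dd v$. The premise implies that $\theta_k(y_1)>0$, so $\Delta=\theta-\theta_k$ on $[y_1,\eta t]$. The function $\theta'(y)e^{-ky}=e^{-ky}f(t-y/\eta)/f(t)$ is log-concave and equals $1$ at $0$. Hence $J=\{\Delta'\ge0\}$ is an interval containing $0$, and $\Delta$ decreases on either side of $J$. Recall that $\Delta(0)=0$.

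If $0$ is the left endpoint of $J$, then $\Delta\ge0$ on $J$ and to the left of it. If $0$ is the right endpoint, then $\Delta\le0$ on $J$ and to the right of it. If $0$ is an interior point, then log-concavity forces $\Delta'=0$, hence $\Delta=0$, on $J$. In each case, $\Delta$ cannot become positive after being negative. This proves \eqref{eq:sign}, and (i) follows.

The tail $T$ is both convex and log-concave, so $\theta_0\le\theta\le\theta_1$. By continuity, there is $k$ with $I_1\theta(c)=I_1\theta_k(c)$. By \eqref{eq:sign}, $\theta-\theta_k$ is first nonnegative and then nonpositive. Thus $I_1\theta\ge I_1\theta_k$ on $(-\infty,c]$, and repeated integration gives (ii). \hfill$\square$

\subsection{Proof of Lemma \ref{lm:num}}
We use standard facts about the Mills ratio
\[
M(t)=\frac1{h(t)}=\int_0^\infty e^{-tv-v^2/2}\dd v.
\]
It is convex and decreasing, $t/h$ is increasing, $t<h<t+1/t$ for $t>0$, and $h'=h(h-t)$. The values we need are
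\[
h(t_0)\approx2.13815,\qquad h(t_1)\approx2.37322,\qquad h(t_2)\approx2.82274,\qquad h(t_3)\approx3.75139.
\]

(i) Let $k=k_0$. We have $(th)'=h(1+t(h-t))<2h$. For $y=th>3.7$, we have $(1-2k)e^{ky}>1>1-k$, which means that $\theta_k'(y)/\theta_k(y)<\frac12$. Since $N'/N=-h$, the function $N(t)\theta_k(th)$ decreases on $[t_0,\infty)$. At $t_0$,
\[
C_*N(t_0)\,\theta_{k}(t_0h(t_0))<1.3452\cdot0.08327\cdot8.85<0.992.
\]

(ii) We first show that for $t\ge2$, the function $\Lambda_t$ is decreasing on $[0.365,0.75]$. Write $\Lambda_t(k)=\int_{-\infty}^4\ell(y)\theta_k(y)\dd y$, where
\[
\ell(y)=\Big(\frac th-\frac4{h^2}\Big)(4-y)+\frac{3}{2h^2}(4-y)^2-1.
\]
Since $2\le t<h$, on $(-\infty,4]$ the function $\ell$ is bounded above by a convex combination, with weights $1-4h^{-2}$ and $4h^{-2}$, of
\[
\ell_1(y)=3-y\qquad\text{and}\qquad\ell_2(y)=\tfrac38(4-y)^2-1.
\]
Moreover, $\Lambda_t'(k)=\int_{-a}^4\ell\rho$, where
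\[
a=-\frac{\log(1-k)}{k},\qquad \rho(y)=\int_0^yve^{kv}\dd v=\sum_{r\ge0}\frac{k^ry^{r+2}}{r!(r+2)}\ge0.
\]
It is thus enough to check that $\int_{-a}^4\ell_1\rho$ and $\int_{-a}^4\ell_2\rho$ are negative. We have
\[
\int_0^4\ell_1(y)y^{r+2}\dd y=-\frac{4^{r+3}r}{(r+3)(r+4)},\qquad
\int_0^4\ell_2(y)y^{r+2}\dd y=-\frac{4^{r+3}}{r+3}\Big(1-\frac{12}{(r+4)(r+5)}\Big),
\]
and all these numbers are nonpositive. Keeping the first few terms of the series, and using $\rho(y)\le y^2/2$ for $y\le0$, we get
\begin{align*}
\int_{-a}^4\ell_1\rho&\le\Big(\frac{a^3}2+\frac{a^4}8\Big)-(4k+8k^2+9k^3),\\
\int_{-a}^4\ell_2\rho&\le\Big(\frac{5a^3}6+\frac{3a^4}8+\frac{3a^5}{80}\Big)-(4+12k+18k^2).
\end{align*}
Note that $a$ increases with $k$. For $0.365\le k\le0.5$ we have $a<1.4$, and the first bound is at most $1.86-2.96$. For $0.5\le k\le0.75$ we have $a<1.85$, and it is at most $4.64-5.12$. The second bound is at most $10.49-10.77$ on the whole range. This proves the monotonicity in $k$.

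It remains to show that $\Lambda_t(k_i)>0$ for $t\ge t_i$. We have
\[
\Lambda_t(k_i)=\frac th\,I_2\theta_{k_i}(4)-\frac{4I_2\theta_{k_i}(4)-3I_3\theta_{k_i}(4)}{h^2}-I_1\theta_{k_i}(4).
\]
Table \ref{tab1} shows that $4I_2\theta_{k_i}(4)>3I_3\theta_{k_i}(4)$, so this expression is increasing in $t$. The same table shows that it is positive at $t=t_i$.

\begin{table}[H]
\caption{Values obtained from \eqref{eq:explicit}, rounded to the digits shown.}\label{tab1}
\begin{tabular}{ccc|ccc|c}
$i$ & $t_i$ & $k_i$ & $I_1\theta_{k_i}(4)$ & $I_2\theta_{k_i}(4)$ & $I_3\theta_{k_i}(4)$ & $\Lambda_{t_i}(k_i)$\\\hline
1 & 2 & 0.47 & 21.234 & 29.036 & 32.986 & 0.18\\
2 & 2.5 & 0.6 & 25.824 & 32.857 & 36.000 & 0.34\\
3 & 3.5 & 0.75 & 33.314 & 38.718 & 40.510 & 0.44
\end{tabular}
\end{table}

(iii) Fix $y\le3$ and let $t\ge t_0$, $x=t-yM(t)$. By the convexity of $M$,
\[
\frac{\partial}{\partial t}\log\gamma_t(y)=\frac1{M(t)}-\frac{1-yM'(t)}{M(x)}=\frac{M(x)-M(t)-(x-t)M'(t)}{M(t)M(x)}\ge0.
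\]
Also $\gamma_t(y)\le e^y$, since $N$ is log-concave. Therefore, for $t_i\le t<t_{i+1}$, we have $I_j\gamma_t(3)\le\Gamma_j$, where $\Gamma_j=e^3$ if $i=3$, and otherwise
\[
\Gamma_j=\frac{h(s)^jN_j\big(s-3/h(s)\big)}{N(s)},\qquad s=t_{i+1}.
\]
These numbers are evaluated from $N_1=2\phi-uN$, $2N_2=N-uN_1$ and $3N_3=N_1-uN_2$. Table \ref{tab2} lists them, together with a choice of $\beta\ge3/(2h(t_i))\ge3/(2h(t))$. Its last column is an upper bound on
\[
\frac{\Gamma_2+\beta\Gamma_3}{I_2\theta_{k_i}(3)+\beta I_3\theta_{k_i}(3)}
\]
and is less than $1.34$ in each row. \hfill$\square$

\begin{table}[H]
\caption{Lower bounds on $I_j\theta_{k_i}(3)$ and upper bounds on $\Gamma_j$.}\label{tab2}
\begin{tabular}{cccc|cc|cc|c}
$i$ & range of $t$ & $k_i$ & $\beta$ & $I_2\theta_{k_i}(3)$ & $I_3\theta_{k_i}(3)$ & $\Gamma_2$ & $\Gamma_3$ & ratio\\\hline
0 & $[\sqrt3,2)$ & 0.365 & 0.71 & 12.51 & 12.11 & 16.34 & 16.81 & 1.3396\\
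1 & $[2,2.5)$ & 0.47 & 0.64 & 13.23 & 12.68 & 17.20 & 17.52 & 1.3312\\
2 & $[2.5,3.5)$ & 0.6 & 0.54 & 14.29 & 13.51 & 18.28 & 18.43 & 1.3080\\
3 & $[3.5,\infty)$ & 0.75 & 0.40 & 15.82 & 14.76 & 20.09 & 20.09 & 1.2948
\end{tabular}
\end{table}

\section{Final remarks}

\begin{remark}\label{rem:sums}
Condition \eqref{eq:Z} passes to sums of independent symmetric random variables, by the usual computation for zero-bias transforms \cite{GR}. Indeed, every even convex Lipschitz function is a constant plus a positive mixture of the functions $(|x|-u)_+$. So \eqref{eq:Z} is equivalent to $\E Sg(S)\le\sigma^2\E g'(S)$ for all odd $g$ with $g'$ convex and Lipschitz. If $S_1$ and $S_2$ are independent, symmetric and satisfy \eqref{eq:Z}, apply this to $x\mapsto\E g(x+S_2)$ and to $x\mapsto\E g(S_1+x)$, and add the two inequalities. Log-concavity is also preserved by convolution. Thus \eqref{eq:main} and \eqref{eq:asym} hold for all weighted sums of independent random variables satisfying the assumptions of Theorem \ref{thm:1d}. In particular, they hold for marginals of products of the measures \eqref{eq:density}.
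\end{remark}

\begin{remark}\label{rem:q}
Let $X$ be uniform on $B_q^n$ with $0<q<2$. The density of $n^{1/q}X_1$ is proportional to $(1-|x|^q/n)_+^{(n-1)/q}$. As $n\to\infty$, this law converges, together with its variance, to the law with density proportional to $e^{-|x|^q/q}$, which is not sub-Gaussian. Hence the marginals of $B_q^n$ satisfy \eqref{eq:main} with some constant independent of $n$ if and only if $q\ge2$. For each such $q$ the best constant is $C_*$, because $B_q^1=[-1,1]$.
\end{remark}

\begin{remark}\label{rem:hyp}
The additive structure in \eqref{eq:density} matters. The theorem fails, with any constant, for general densities proportional to $e^{-V(x_1^2,\dots,x_n^2)}$ with $V$ convex and coordinatewise nondecreasing. For the density proportional to $e^{-\max\{x_1^2,x_2^2\}}$, the sum $S=X_1+X_2$ has variance $\sigma^2=\frac43$ and $\p{S>2s}\ge c\,e^{-(s+1)^2}$ for $s>0$ and some $c>0$, whereas $\p{\sigma G>2s}\le e^{-3s^2/2}$. Log-concavity cannot be dropped from Theorem \ref{thm:1d} either: a random sign satisfies \eqref{eq:Z}, but requires a constant of at least $1/N(1)>3$.
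\end{remark}

\begin{remark}\label{rem:one}
For sums of uniforms, it was conjectured in \cite{HTW} that $C_*$ can be replaced by $1$ beyond an explicit level. We do not address that conjecture here. Its analogue for the class \eqref{eq:density} is false at every level, already for $n=1$. Fix $t>0$ and let $S$ be distributed as $G$ conditioned on $|G|\le L$, with $L>t$. Then $\sigma^2\le1-2L\phi(L)$, so $\sigma\le1-L\phi(L)$ and
\[
\p{|S|>\sigma t}\ge N(\sigma t)-N(L)\ge N(t)+2t\phi(t)L\phi(L)-N(L).
\]
This exceeds $N(t)$ when $L$ is large. We do not know the optimal rate in \eqref{eq:asym} for this class.
\end{remark}

\end{document}
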